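# Loops in a compact Lie group remain essential on its coadjoint orbits: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez Torres and Mundet i Riera proved that the fundamental group of a compact connected semisimple Lie group injects into that of the homeomorphism group of a coadjoint orbit. Their proof goes through the Dynkin types and uses a computer for $E_7$. We give a short uniform proof using one vector bundle and topological K-theory. It shows that injectivity persists in the space of all continuous self-maps of the orbit.

## 1. Introduction

Let $G$ be a compact connected semisimple Lie group and let $X\subset\mathfrak g^*$ be a coadjoint orbit. Write $\operatorname{Map}(X,X)$ for the space of continuous self-maps of $X$, with the compact-open topology and the identity as base point.

**Theorem.** *If no simple factor of $G$ acts trivially on $X$, then the action induces an injection*
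$$\pi_1(G)\longrightarrow \pi_1(\operatorname{Map}(X,X)).$$
*Consequently $\pi_1(G)$ injects into $\pi_1(\operatorname{Homeo}(X))$, $\pi_1(\operatorname{Diff}(X))$ and $\pi_1(\operatorname{Ham}(X))$.*

The second assertion follows from the first, because $G\to\operatorname{Map}(X,X)$ factors through each of these groups.

The hypothesis says that the action has finite kernel. It is left implicit in [MM], but it cannot be omitted: take $G=\mathrm{SO}(3)$ and $X=\{0\}$. Corollary 1 below gives the kernel for an arbitrary orbit.

**Previous results.** Weinstein [W] asked whether $\pi_1(G)$ injects into $\pi_1(\operatorname{Ham}(X))$. After partial results of Viña [V], McDuff and Tolman [MT] proved this for all effective actions. Chaput, Manivel and Perrin [CMP] gave another proof using the Seidel representation. For projective spaces, the fundamental group of the mapping space had been computed by Sasao [S].

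The best general result I know is the main theorem of Martínez Torres and Mundet i Riera [MM], which gives injectivity for $\operatorname{Diff}(X)$ and $\operatorname{Homeo}(X)$. I know of no proof of it other than theirs. They reduce to minimal orbits of simple groups and develop a Schubert calculus for bundles over $S^2$. They then find a non-integral characteristic number in each case. Two orbits of $E_7$ require computer calculations.

**What is new.** The proof below treats all groups and all orbits at once. It needs no classification, no reduction to minimal orbits, no Schubert calculus and no presentation of a cohomology ring. It also strengthens the conclusion from homeomorphisms to continuous maps.

The idea is to use K-theory in place of integral cohomology. A nontrivial element of $\pi_1(G)$ is a central element $c$ of the universal cover of $G$. We construct a homogeneous vector bundle on $X$ on which $c$ acts by a nontrivial scalar, and whose class generates a direct summand of $K(X)$ (Lemma 2). This bundle detects the loop.

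The one step shared with [MM, §2.5] is the hard Lefschetz argument in Lemma 1. It goes back to Blanchard [Bl], and we give it in full. No result of [MM] is assumed.

## 2. Notation and classical facts

Let $\tilde G$ be the universal cover of $G$, which is compact, and let $T\subset\tilde G$ be a maximal torus. We identify $\pi_1(G)$ with $\Gamma=\ker(\tilde G\to G)$. This is a finite central subgroup, so it lies in $T$.

Use an invariant inner product to identify $\mathfrak g^*$ with $\mathfrak g$ and $\mathfrak t^*$ with $\mathfrak t$. Choose positive roots, let $\rho$ be half their sum, and put $\alpha^\vee=2\alpha/(\alpha,\alpha)$. A weight $\lambda$ defines a character $e^\lambda$ of $T$ and a line bundle $L_\lambda=\tilde G\times_T\mathbb C_\lambda$ on $\tilde G/T$. For dominant $\lambda$, let $V_\lambda$ be the irreducible representation with highest weight $\lambda$.

The orbit $X$ contains a point $\xi$ of the closed dominant chamber. Thus $X=\tilde G/H$, where $H\supset T$ is the stabilizer of $\xi$. The hypothesis of the Theorem says that
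$$\xi\text{ lies in no proper ideal of }\mathfrak g. \tag{1}$$

We write $K$ for complex topological K-theory and $\boxtimes$ for the external tensor product. Besides basic highest weight theory, we use three classical facts.

**(A) Hard Lefschetz.** The orbit $X$ is a compact connected Kähler manifold [BH]. Let $n$ be its complex dimension and $\omega$ its Kähler class. For $k\le n$, multiplication by $\omega^{n-k}$ is injective on $H^k(X;\mathbb R)$. Moreover, $H^*(X;\mathbb R)$ is generated as an $\mathbb R[\omega]$-module by the primitive classes, that is, the classes $x\in H^k$ with $k\le n$ and $\omega^{n-k+1}x=0$ [We, Ch. V].

**(B) Even cells.** The orbit $X$ is a finite cell complex with only even-dimensional cells [BGG]. Hence so is $S^2\times X$. For any such complex $Y$, the Chern character $K(Y)\to H^*(Y;\mathbb R)$ is injective. Also, the external product $K(M)\otimes K(Y)\to K(M\times Y)$ is an isomorphism for every finite complex $M$ [AH2], [A, Ch. II].

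**(C) Riemann–Roch on $\tilde G/T$.** There is an additive homomorphism $\chi:K(\tilde G/T)\to\mathbb Z$ such that, for every weight $\lambda$,
$$\chi(L_\lambda)=\prod_{\alpha>0}\frac{(\lambda+\rho,\alpha^\vee)}{(\rho,\alpha^\vee)}. \tag{2}$$
Namely, $\chi(F)=\int_{\tilde G/T}\operatorname{ch}(F)\operatorname{td}(\tilde G/T)$, for the invariant complex structure in which $L_\rho$ is positive. This number is an integer by [AH1]. Formula (2) is Weyl's dimension formula in the form given by Borel–Hirzebruch [BH] and Bott [Bo].

## 3. The proof

### Families over the sphere act trivially on K-theory

**Lemma 1.** *Let $f:S^2\times X\to X$ be continuous, with $f(*,\cdot)=\mathrm{id}_X$. Then $f^*y=1\boxtimes y$ for all $y\in K(X)$.*

*Proof.* By (B), it suffices to prove the same formula in real cohomology. Let $u$ generate $H^2(S^2;\mathbb R)$, and write
$$f^*x=1\times x+u\times\theta(x),\qquad x\in H^*(X;\mathbb R).$$
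Since $f^*$ is multiplicative and $u^2=0$, the map $\theta$ is a derivation of degree $-2$. In particular $\theta(\omega)$ is a scalar, and
$$0=\theta(\omega^{n+1})=(n+1)\,\theta(\omega)\,\omega^n.$$
So $\theta(\omega)=0$, and $\theta$ commutes with multiplication by $\omega$.

If $x\in H^k$ is primitive, then $\omega^{n-k+2}\theta(x)=\theta(\omega^{n-k+2}x)=0$. As $\theta(x)$ has degree $k-2$, (A) gives $\theta(x)=0$. The primitive classes generate over $\mathbb R[\omega]$, so $\theta=0$. ∎

### An indivisible bundle that detects a central element

**Lemma 2.** *Let $c\in\Gamma$ with $c\ne1$. There is a $\tilde G$-equivariant complex vector bundle $E$ on $X$ such that:*

* *(i) $\Gamma$ acts on the fibres of $E$ by a scalar character $\sigma$ with $\sigma(c)\neq1$;*
* *(ii) some additive homomorphism $\varphi:K(X)\to\mathbb Z$ satisfies $\varphi[E]=1$.*

*Proof.* Let $S$ be the set of weights $\lambda$ with $e^\lambda(c)\ne1$. It is nonempty because $c\neq 1$. It is invariant under the Weyl group and under translation by roots because $c$ is central. Choose $\mu\in S$ of minimal length; we may take it dominant.

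Every weight $\nu$ of $V_\mu$ lies in $S$ and satisfies $|\nu|\le|\mu|$. For every root $\alpha$ we therefore have $|\nu-\alpha|\ge|\mu|\ge|\nu|$. Squaring gives
$$(\nu,\alpha^\vee)\le1. \tag{3}$$

Let $U\subset V_\mu$ be the sum of the weight spaces whose weights satisfy $(\nu,\xi)=(\mu,\xi)$. It is an eigenspace of $\xi$, so it is $H$-invariant. Put
$$E=\tilde G\times_HU.$$
Then (i) holds with $\sigma=e^\mu|_\Gamma$.

Let $p:\tilde G/T\to X$ be the projection. For a vector bundle $F$ on $X$ with dual $F^\vee$, put
$$\varphi[F]=\chi(L_\mu\otimes p^*F^\vee).$$
This defines an additive homomorphism $K(X)\to\mathbb Z$. We have $p^*E=\bigoplus_\nu L_\nu$, where $\nu$ runs over the weights of $U$ with multiplicity. Hence
$$\varphi[E]=\sum_\nu\chi(L_{\mu-\nu}).$$
The weight $\nu=\mu$ occurs once and contributes $\chi(L_0)=1$. It remains to show that the other terms vanish.

Let $\nu\ne\mu$ be a weight of $U$ and put $\lambda=\mu-\nu$. Then $\lambda\neq0$ and $(\lambda,\xi)=0$.

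Suppose $\lambda$ were dominant. Since $\xi$ is dominant, every weight $\eta$ of $V_\lambda$ would satisfy $(\eta,\xi)\le(\lambda,\xi)=0$. These numbers sum to zero, because a semisimple Lie algebra acts by traceless operators. So they would all vanish, and $\xi$ would lie in the kernel of the nontrivial representation $V_\lambda$. This contradicts (1).

Thus the integer $(\lambda,\alpha^\vee)$ is negative for some simple root $\alpha$. On the other hand, the dominance of $\mu$ and (3) give
$$(\lambda,\alpha^\vee)=(\mu,\alpha^\vee)-(\nu,\alpha^\vee)\ge-1.$$
Therefore $(\lambda,\alpha^\vee)=-1=-(\rho,\alpha^\vee)$, and $\chi(L_\lambda)=0$ by (2). ∎

### Proof of the Theorem

Let $\gamma:S^1\to G$ be a based loop whose class $c\in\Gamma$ has order $m>1$. Take $E$, $\sigma$ and $\varphi$ from Lemma 2.

Let $L=\tilde G\times_\Gamma\mathbb C_\sigma$ be the flat line bundle on $G$ defined by $\sigma$. Thus $[gz,t]=[g,\sigma(z)t]$ for $z\in\Gamma$. Let $a:G\times X\to X$ be the action. By Lemma 2(i), the formula $[g,t]\otimes e\mapsto t\,(g\cdot e)$ is well defined. It gives an isomorphism of vector bundles on $G\times X$:
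$$L\boxtimes E\cong a^*E. \tag{4}$$

Let $M=S^1\cup_mD^2$ be the space obtained by attaching a disc to the circle by a map of degree $m$. Since $c^m=1$, the loop $\gamma$ extends to a map $j:M\to G$. The flat bundle $j^*L$ has nontrivial holonomy around $S^1$, because $\sigma(c)\ne1$. Up to sign, its first Chern class is the image of its holonomy under the Bockstein map
$$H^1(M;\mathbb R/\mathbb Z)\to H^2(M;\mathbb Z).$$
This map is injective because $H^1(M;\mathbb R)=0$. So $c_1(j^*L)\neq0$, and
$$[j^*L]\ne1\quad\text{in }K(M). \tag{5}$$

Now suppose that $\gamma$ becomes null-homotopic in $\operatorname{Map}(X,X)$. By homotopy extension, the composite $M\to G\to\operatorname{Map}(X,X)$ is homotopic to a map sending all of $S^1$ to $\mathrm{id}_X$. Such a map factors through the quotient $q:M\to M/S^1=S^2$. In other words,
$$a\circ(j\times\mathrm{id})\simeq f\circ(q\times\mathrm{id})$$
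for some $f:S^2\times X\to X$ with $f(*,\cdot)=\mathrm{id}_X$.

Pull back $[E]$ by both sides, using (4) on the left and Lemma 1 on the right. We obtain
$$[j^*L]\otimes[E]=1\otimes[E]\quad\text{in }K(M)\otimes K(X)\cong K(M\times X).$$
Applying $\mathrm{id}\otimes\varphi$ gives $[j^*L]=1$, which contradicts (5). ∎

## 4. Consequences and remarks

**Corollary 1.** *Let $X$ be any coadjoint orbit of $G$, and let $N$ be the identity component of the kernel of the action. Then the kernel of $\pi_1(G)\to\pi_1(\operatorname{Map}(X,X))$ is the image of $\pi_1(N)$. The same holds with $\operatorname{Homeo}(X)$, $\operatorname{Diff}(X)$ or $\operatorname{Ham}(X)$ in place of $\operatorname{Map}(X,X)$.*

*Proof.* The space $X$ is a coadjoint orbit of $G/N$, which acts with finite kernel. Apply the Theorem to $G/N$ and use the exact sequence $\pi_1(N)\to\pi_1(G)\to\pi_1(G/N)$. ∎

**Corollary 2.** *Under the hypothesis of the Theorem, the $X$-bundle over $S^2$ clutched by a noncontractible loop $\gamma$ in $G$ is not fibre homotopy trivial. In particular, it is not topologically trivial.*

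*Proof.* A fibre homotopy trivialization gives two families $h_\pm:D^2\to\operatorname{Map}(X,X)$ of homotopy equivalences, with $h_+(s)=h_-(s)\circ\gamma(s)$ for $s\in S^1$. Then the loop $h_-(0)\circ\gamma$ is null-homotopic. Composing with a homotopy inverse of $h_-(0)$ shows that $\gamma$ is null-homotopic in $\operatorname{Map}(X,X)$, contrary to the Theorem. ∎

**Examples.** Inequality (3) is the standard fact that a shortest weight in a nonzero coset of the root lattice is minuscule. For $\mathrm{PU}(k)$ acting on a Grassmannian, one can take $V_\mu=\mathbb C^k$, and $E$ is the tautological bundle. For $\mathrm{SO}(2k+1)$, the representation $V_\mu$ is the spin representation. For $E_6$ and $E_7$ it has dimension $27$ and $56$ respectively. On the two orbits of $E_7$ treated by computer in [MM], the bundle $E$ has rank $6$ and $12$.

**Related ideas.** By Borel–Weil, the equality $\varphi[E]=1$ says that $\operatorname{End}E$ has holomorphic Euler characteristic $1$. Computations of this kind are familiar from the theory of exceptional bundles [K, KP]; the contribution here is the application to loops of self-maps. Central characters of homogeneous bundles also govern Panin's computation of the algebraic K-theory of twisted flag varieties [P]. Savelyev and Shelukhin [SS] used K-theory, through the family index of prequantum line bundles, to detect nontrivial Hamiltonian fibrations.
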